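# Minimax nonparametric two-sample hypothesis testing for random graphs of arbitrary latent dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study tests of whether two random dot product graphs, with no vertex correspondence, have latent position distributions that agree up to isometry. The latent dimension $d$ is unknown and may be infinite, and no eigenvalue condition is imposed. We construct a single test with finite-sample level and determine how well any test can do. Let $\Delta$ be the smaller of the two degree scales. For the maximum mean discrepancy of the exponential kernel, the minimax separation is of exact order $\min\{(d/\Delta)^{1/2},\Delta^{-1/4}\}$. For the Gaussian kernel it is $\min\{d/\Delta^{1/2},1\}$ up to a squared logarithm. The test attains these rates without knowing $d$, and adapts in the same way to polynomial eigenvalue decay. The sharp lower bound uses Ramanujan graphs to build latent distributions that are far apart under every rotation but generate nearly the same random graph.

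## 1. Introduction

Given samples of size $n$ from distributions $F$ and $G$, a kernel two-sample test detects every alternative whose maximum mean discrepancy exceeds a constant times $n^{-1/2}$ (Gretton et al., 2012). The dimension of the data plays no role.

Tang, Athreya, Sussman, Lyzinski and Priebe (2017) posed the version of this problem in which the samples are the unobserved latent positions of two random dot product graphs. Their test is consistent when the dimension is fixed and known and the second moment matrices have distinct eigenvalues. They proposed reaching general latent position models by letting the dimension vary, and cautioned that so general a test might have almost no power.

This paper determines how much power survives. Write $\Delta$ for the number of vertices times the sparsity factor, minimized over the two graphs. The minimax separations, in maximum mean discrepancy modulo isometries, are as follows.

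| Latent distributions | Exponential kernel (up to constants) | Gaussian kernel (up to $\log^2$) |
|---|---|---|
| dimension $2\le d\le\Delta^{1/2}$ | $(d/\Delta)^{1/2}$ | $d/\Delta^{1/2}$ |
| eigenvalues $\lambda_k\le k^{-\beta}$ | $\Delta^{-(2\beta-1)/(4\beta)}$ | $\Delta^{-(\beta-1)/(2\beta)}$ |
| unrestricted | $\Delta^{-1/4}$ | $1$ |

Thus the caution is justified for the Gaussian kernel, where uniform consistency is lost at dimension $\Delta^{1/2+o(1)}$. The exponential kernel separates the same pairs of distributions, and for it a polynomial rate holds with no restriction on the latent distribution. The results are nonasymptotic, allow unequal graph sizes, and cover every sparsity from bounded degree to dense.

The closest earlier work is that of Agterberg, Tang and Priebe (2020). They allow repeated and negative eigenvalues, with a fixed known signature and degrees growing faster than $\log^4 n$. Alyakin et al. (2020) correct the level of the original test for unequal sizes. Lei (2021) introduced infinite-dimensional latent distributions for graphons and estimated them under spectral regularity conditions. Minimax rates are known for aligned vertices (Ghoshdastidar et al., 2020). Without alignment they are known for separation in particular network statistics (Ghoshdastidar et al., 2017) and for planted departures from an Erdős–Rényi null (Dan, 2026). We know of no earlier minimax rate for the problem of Tang et al., even in fixed dimension.

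Two difficulties arise. First, without an eigenvalue lower bound, a spectral embedding is guaranteed accurate only to order $\Delta^{-1/4}$. We remove its first-order error by calibrating against held-out edges, in the spirit of one-step estimation. Second, the lower bound compares two models of growing rank, each easily distinguished from a graph with independent edges. A second moment bound against such a reference graph therefore fails. Instead we divide the moment sequence of one model by that of the other. This quotient was used for low-degree lower bounds by Rush et al. (2022), following Schramm and Wein (2022). Here it yields a bound in total variation.

Section 2 gives the setting. Section 3 presents the test and the minimax theorem. Section 4 treats indefinite links and computation, and Section 5 discusses limitations. The lemmas are proved in the appendix.

## 2. Background and Setting

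Let $\mathbb H=\ell^2$. We write $|\cdot|$ for the Hilbert norm of a vector or tensor. The operator, Frobenius and Schatten-4 norms are $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_{S_4}$.

**Definition 1.** Let $\mathcal P$ be the set of distributions $F$ on $\mathbb H$ such that $\langle x,y\rangle\in[0,1]$ for all $x,y$ in the support. For $\rho\in(0,1]$, we write $\mathbf A\sim\mathrm{RDPG}_n(F,\rho)$ if $X_1,\dots,X_n$ are i.i.d. from $F$ and, given these, the edges $\mathbf A_{ij}$, $i<j$, are independent Bernoulli variables with means $\rho\langle X_i,X_j\rangle$.

Through the feature map, this includes every latent position graph whose link is a positive definite kernel with a separable feature space.

Let $\lambda_1(F)\ge\lambda_2(F)\ge\cdots$ be the eigenvalues of $\mathbb E[X_1\otimes X_1]$. For $2\le d\le\infty$ and $\beta\ge1$, put
$$\mathcal P(d,\beta)=\{F\in\mathcal P:\ \lambda_k(F)\le k^{-\beta}\text{ for all }k,\ \ \lambda_k(F)=0\text{ for }k>d\}.$$
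The eigenvalues sum to at most one, so $\beta=1$ imposes no decay condition. In particular $\mathcal P(\infty,1)=\mathcal P$.

### 2.1. Two-sample hypothesis testing

We observe independent graphs $\mathbf A\sim\mathrm{RDPG}_{n_1}(F,\rho_1)$ and $\mathbf B\sim\mathrm{RDPG}_{n_2}(G,\rho_2)$. As in the sparse setting of Tang et al., the sparsity factors are known. Set
$$\Delta=\min\{n_1\rho_1,n_2\rho_2\},\qquad \tau=\Delta^{-1/2},$$
and assume $\Delta\ge4$. The null hypothesis, written $F\simeq G$, is that a linear isometry between the closed spans of the supports carries $F$ to $G$.

### 2.2. Maximum mean discrepancy

Fix $\gamma>0$, and let
$$\gamma_k=(\gamma^k/k!)^{1/2},\qquad \Phi(x)=\bigoplus_{k\ge0}\gamma_kx^{\otimes k},\qquad \omega(x)=e^{-\gamma|x|^2/2}.$$
Then $\Phi$ is a feature map for the exponential kernel $e^{\gamma\langle x,y\rangle}$, and $\omega\Phi$ is one for the Gaussian kernel $e^{-\gamma|x-y|^2/2}$. For $X\sim F$ and $Y\sim G$ define
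$$D_{\exp}(F,G)=\inf_{U,V}|\mathbb E\,\Phi(UX)-\mathbb E\,\Phi(VY)|,$$
where $U,V$ range over linear isometries of $\mathbb H$ into itself. Define $D_{\rm gau}$ in the same way with $\omega\Phi$ in place of $\Phi$.

*Remark.* Each discrepancy vanishes exactly when $F\simeq G$. Indeed, suppose $D_{\exp}=0$, and let $T$ be a weak limit of $V^*U$ along a minimizing sequence. By dominated convergence of moments, $T$ carries $F$ to $G$ and $T^*$ carries $G$ to $F$. Both are contractions, so comparison of second moments shows that $T$ is isometric on the span of the support. For $D_{\rm gau}$, apply this argument to the measures $\omega F$ and $\omega G$.

Fix $\alpha\in(0,1/2)$. The *minimax separation* $\epsilon_{\exp}(d,\beta)$ is the infimum of those $\epsilon$ for which some test of $F\simeq G$ against $D_{\exp}(F,G)\ge\epsilon$ has both error probabilities at most $\alpha$, uniformly over $F,G\in\mathcal P(d,\beta)$. Define $\epsilon_{\rm gau}(d,\beta)$ likewise.

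## 3. Main Results

Positive constants $c,C$ may depend on $\alpha$ and $\gamma$, and in Theorem 2 also on $\beta$. They never depend on the dimension, the graph sizes or the sparsity factors.

**Theorem 1.** *There is a test, depending only on $\alpha,\gamma,n_1,n_2,\rho_1,\rho_2$, with the following properties for all $F,G\in\mathcal P$.*

*(a) If $F\simeq G$, it rejects with probability at most $\alpha$.*

*(b) Put $\lambda_k=\max\{\lambda_k(F),\lambda_k(G)\}$, and let $r\ge1$ be any integer with $\lambda_{r+1}\le\tau$. The test rejects with probability at least $1-\alpha$ if either*
$$D_{\exp}(F,G)>C\Big\{\tau\sqrt r+\Big(\sum_{k>r}\lambda_k^2\Big)^{1/2}+\lambda_{r^2+1}^{1/2}\Big\}\tag{3.1}$$
*or*
$$D_{\rm gau}(F,G)>C\Big\{\tau r+\sum_{k>r}\lambda_k+\lambda_{r^2+1}^{1/2}\Big\}.\tag{3.2}$$

**Theorem 2.** *Let $2\le d\le\infty$, $\beta\ge1$ and $r=\min\{d,\lceil\tau^{-1/\beta}\rceil\}$. Then*
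$$c\,\tau\sqrt r\le\epsilon_{\exp}(d,\beta)\le C\tau\sqrt r,\qquad \frac{c\,\tau r}{\log^2(2r)}\le\epsilon_{\rm gau}(d,\beta)\le C\tau r.$$
*For each $\delta>0$ there is also $c_\delta>0$ such that $\epsilon_{\rm gau}(d,1)\ge c_\delta$ whenever $d\ge\tau^{-1-\delta}$.*

*The test of Theorem 1 attains all the upper bounds. The lower bounds hold even if the latent distribution of the graph with larger $n_i\rho_i$ is known.*

### 3.1. The test and two technical lemmas

We identify a Hilbert-valued random vector $\xi$ with the operator $f\mapsto\mathbb E[f\xi]$ on $L^2$. If $\Sigma=\mathbb E[\xi\otimes\xi]$, then
$$\|\xi\|^2=\|\Sigma\|,\qquad \|\xi\|_{S_4}^2=\|\Sigma\|_F,\qquad \|\xi\|_F^2=\mathbb E|\xi|^2.$$
Hölder's inequality for Schatten norms gives
$$|\mathbb E[\xi\otimes\eta]|\le\|\xi\|\,\|\eta\|_F,\qquad|\mathbb E[\xi\otimes\eta]|\le\|\xi\|_{S_4}\|\eta\|_{S_4}.\tag{3.3}$$

If $|\zeta|\le1$, then passing from $\xi$ to $\xi\otimes\zeta$ increases none of the three norms. For the Frobenius norm this is immediate. For $S_4$, use $\|\xi\|_{S_4}^4=\mathbb E\langle\xi,\xi'\rangle^2$ with $\xi'$ an independent copy. For the operator norm, use $\mathbb E\langle\xi,T\zeta\rangle^2\le\mathbb E|T^*\xi|^2\le\|\xi\|^2\|T\|_F^2$. Hence (3.3) remains true when further factors of length at most one are inserted on its left side.

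A *configuration* is a list of $N$ points $Y_i$ in the unit ball. We regard it both as a random vector $Y$ with uniform index and as the matrix $\mathbf Y$ with rows $Y_i/\sqrt N$. The two conventions give the same norms.

We now build a confidence set from one graph $\mathbf A$ with $n$ vertices and sparsity factor $\rho$. The construction uses constants $L_0$, $L$ and $L'=L+(1+L/\gamma_2)^{1/2}$.

1. Let $N=\lfloor n/2\rfloor$ and fix disjoint vertex sets $V_1,V_0$ of size $N$. Write $\mathbf A_{11}$ for the adjacency matrix within $V_1$.

2. In the bipartite graph between $V_1$ and $V_0$, delete all edges at vertices of degree above $2L_0N\rho$. Let $\hat{\mathbf M}$ be the remaining $V_1\times V_0$ biadjacency matrix divided by $N\rho$.

3. Let $\mathbf Z^0$ be a configuration in $\mathbb R^N$ nearest in operator norm to the spectral embedding $(\hat{\mathbf M}\hat{\mathbf M}^\top)^{1/4}$. The *pilot* $\mathbf Z$ is obtained from $\mathbf Z^0$ by zeroing the singular values that are at most $L'\sqrt\tau$.

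4. Form the positive semidefinite matrix
$$\mathbf K_{ij}=\frac{1+\omega(Z_i)\omega(Z_j)}{N(2-\langle Z_i,Z_j\rangle)}=\frac{1+\omega(Z_i)\omega(Z_j)}N\sum_{l\ge0}\frac{\langle Z_i,Z_j\rangle^l}{2^{l+1}}.\tag{3.4}$$

**Definition 2.** The set $\mathcal C(\mathbf A)$ consists of those $F\in\mathcal P$ for which some configuration $\mathbf Y$, called a *witness*, satisfies
$$\|(\mathbf Y\mathbf Y^\top)^{1/2}-\mathbf Z^0\|\le L\sqrt\tau,\tag{C1}$$
$$\big\|\mathbf K^{1/2}\big(\mathbf Y\mathbf Y^\top-\mathbf A_{11}/(N\rho)\big)\mathbf K^{1/2}\big\|_F\le L\tau^2,\tag{C2}$$
and, for every orthogonal projection $J$ of finite rank,
$$\Big|\mathbb E[\omega(JY)\Phi(Y)]-\int\omega(Jx)\Phi(x)\,dF(x)\Big|\le L\tau(1+\operatorname{rank}J).\tag{C3}$$
The test rejects when $\mathcal C(\mathbf A)\cap\mathcal C(\mathbf B)=\emptyset$.

**Lemma 3.** *The constants $L_0,L$ can be chosen, depending only on $\alpha$ and $\gamma$, so that $F\in\mathcal C(\mathbf A)$ with probability at least $1-\alpha/2$ whenever $\mathbf A\sim\mathrm{RDPG}_n(F,\rho)$ and $n\rho\ge\tau^{-2}$.*

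**Lemma 4.** *Suppose that $\mathbf X$ and $\mathbf Y$ both satisfy (C1) and (C2). After replacing $\mathbf X$ and $\mathbf Z$ by isometric copies in $\mathbb H$, and leaving $\mathbf Y$ fixed,*
$$\|\mathbf X-\mathbf Z\|+\|\mathbf Y-\mathbf Z\|\le C\sqrt\tau,\qquad\|\mathbf K^{1/2}(\mathbf X-\mathbf Y)\|_{S_4}\le C\tau.$$

The point of Lemma 4 is that one alignment gives both bounds. Two witnesses differ by order $\sqrt\tau$, but only by order $\tau$ in the directions that affect a kernel mean to first order.

### 3.2. Level and power

*Proof of Theorem 1.* Under the null hypothesis we may take $G=F$. Part (a) then follows from Lemma 3.

For (b), it suffices to prove a deterministic statement: if $F,H\in\mathcal C(\mathbf A)$ and $G,H\in\mathcal C(\mathbf B)$ for some $H\in\mathcal P$, then (3.1) and (3.2) both fail. Nothing is assumed about the spectrum of $H$.

Let $\mathbf X,\mathbf Y$ be witnesses for $F,H$ in $\mathcal C(\mathbf A)$. Let $\mathbf X',\mathbf Y'$ be witnesses for $G,H$ in $\mathcal C(\mathbf B)$, whose pilot is $\mathbf Z'$. Apply Lemma 4 to each graph, rotating $F$ together with $\mathbf X$ and $G$ together with $\mathbf X'$. This preserves (C3).

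By (C3) with $J=0$ and Weyl's inequality, the $(r+1)$st singular value of $\mathbf X$ is at most $(\tau+L\tau/\gamma_2)^{1/2}$. By (C1) and the choice of $L'$, the pilot $\mathbf Z$ has rank at most $r$. The same holds for $\mathbf Z'$.

Let $J$ project onto the span of the points of both pilots and the $r$ leading eigenvectors for each of $F$ and $G$. Define $J_1$ in the same way with $r^2$ leading eigenvectors. Then $J\preceq J_1$, their ranks are at most $4r$ and $4r^2$, and $JZ=Z$. If $\xi$ is the difference of any two of $X,Y,Z$, then
$$\|\xi\|\le C\sqrt\tau,\qquad\|J\xi\|_F\le C\sqrt{r\tau}.\tag{3.5}$$
For $\psi\in\{1,\omega(Z)\}$ and $l\ge0$, the expansion (3.4) and Lemma 4 give
$$|\mathbb E[\psi Z^{\otimes l}\otimes J_1(X-Y)]|\le2^{(l+1)/2}\|\mathbf K^{1/2}(\mathbf X-\mathbf Y)J_1\|_F\le C2^{l/2}\tau\sqrt r.\tag{3.6}$$
Here we used $\|J_1\|_{S_4}\le(4r^2)^{1/4}$.

Define an orthogonal projection $\mathcal T=\bigoplus_k\mathcal T_k$ of the feature space by
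$$\mathcal T_k=J^{\otimes k}+\sum_{j=1}^kJ^{\otimes(j-1)}\otimes(J_1-J)\otimes J^{\otimes(k-j)}.$$
Put $\mu_0(\xi)=\mathcal T\,\mathbb E\Phi(\xi)$ and $\mu_1(\xi)=\mathcal T\,\mathbb E[\omega(J\xi)\Phi(\xi)]$.

*Step 1: truncation of $F$ and $G$.* The projection $I-\mathcal T_k$ is a sum of two kinds of tensor products of projections. There are $k$ terms with one factor $I-J_1$ and all others $J$. There are $\binom k2$ further terms, indexed by the first two positions that carry $I-J$. For $\xi\sim F$ or $\xi\sim G$, and any scalar weight $|\psi|\le1$, (3.3) therefore gives
$$|(I-\mathcal T_k)\mathbb E[\psi\,\xi^{\otimes k}]|\le k\lambda_{r^2+1}^{1/2}+k^2\Big(\sum_{j>r}\lambda_j^2\Big)^{1/2}.$$
Also $\mathbb E|\omega(\xi)-\omega(J\xi)|\le C\sum_{j>r}\lambda_j$. Summing with weights $\gamma_k$, we find that $|\mathbb E\Phi(\xi)-\mu_0(\xi)|$ is at most a constant times the eigenvalue terms in (3.1). Likewise $|\mathbb E[\omega(\xi)\Phi(\xi)]-\mu_1(\xi)|$ is at most a constant times those in (3.2).

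*Step 2: comparison of witnesses for $\mu_0$.* Let $Q$ be one of the $k+1$ summands of $\mathcal T_k$, and let $\psi\in\{1,\omega(Z)\}$. Write
$$X^{\otimes k}-Y^{\otimes k}=\sum_{j=1}^kX^{\otimes(j-1)}\otimes(X-Y)\otimes Y^{\otimes(k-j)}.$$
In each term, replace the factors other than $X-Y$ by $Z$, one at a time. Each replacement leaves an error containing two differences, and $Q$ applies $J$ to at least one of them. By (3.3) and (3.5), that error has mean of length at most $C\tau\sqrt r$. The remaining term is bounded by (3.6). Hence
$$|\mathbb E[\psi\,Q(X^{\otimes k}-Y^{\otimes k})]|\le Ck^22^{k/2}\tau\sqrt r.\tag{3.7}$$
Since $\gamma_k$ decays faster than any exponential, $|\mu_0(X)-\mu_0(Y)|\le C\tau\sqrt r$.

*Step 3: comparison of witnesses for $\mu_1$.* We must bound the mean of
$$\{\omega(JX)-\omega(JY)\}\,QX^{\otimes k}+\omega(JY)\,Q(X^{\otimes k}-Y^{\otimes k}).$$
Replace $X^{\otimes k}$ by $Z^{\otimes k}$ in the first term, and $\omega(JY)$ by $\omega(Z)$ in the second. As $\omega$ is Lipschitz, (3.3) and (3.5) show that this costs at most $Ck\tau\sqrt r$. The second term is then covered by (3.7). For the first, Taylor's formula gives
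$$\omega(JX)-\omega(JY)=-\gamma\,\omega(Z)\langle Z,J(X-Y)\rangle+O\big(|J(X-Z)|^2+|J(Y-Z)|^2\big).$$
The remainder has absolute mean at most $C\tau r$.

The contribution of the linear term is obtained from $\mathbb E[\omega(Z)Z^{\otimes(k+1)}\otimes J(X-Y)]$ by contracting the last two factors against $J$. Since $\|J\|_F\le2\sqrt r$, (3.6) bounds it by $C2^{k/2}\tau r$. Thus $|\mu_1(X)-\mu_1(Y)|\le C\tau r$.

*Step 4: conclusion.* Follow the chain $F,X,Y,H,Y',X',G$. By (C3), each link between a distribution and its witness changes $\mu_0$ by at most $L\tau$ and $\mu_1$ by at most $5L\tau r$. Steps 2 and 3 bound the other two links. Together with Step 1, this shows that (3.1) and (3.2) fail when $C$ is large enough. ∎

*Remark.* Apply the deterministic statement with $\mathbf B=\mathbf A$ and $H=G$. It shows that any member of $\mathcal C(\mathbf A)\cap\mathcal P(d,\beta)$ estimates $F\in\mathcal P(d,\beta)$ to within $C\tau\sqrt r$ in $D_{\exp}$, with probability at least $1-\alpha/2$. Here $r$ is as in Theorem 2. By that theorem, testing equality is no easier than estimating the distribution.

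### 3.3. Lower bounds

Let $\Sigma=(\Sigma_1,\dots,\Sigma_5)$ be $p\times p$ matrices with $0\preceq\Sigma_a\preceq I$, where $p\ge2$. Let $z_a=1/2+(a-1)/16$. Suppose that $g\in\mathbb N$ and $\theta>0$ satisfy $gp\theta\le1/16$. Define $F_\Sigma$ as the law of
$$(z,w)=\big(z_a,\ \sqrt\theta\,\Sigma_a^{1/2}\xi^1,\dots,\sqrt\theta\,\Sigma_a^{1/2}\xi^g\big)\in\mathbb R^{1+gp}.$$
The type $a$ is uniform on $\{1,\dots,5\}$, and the $\xi^j$ are uniform on the sphere of radius $\sqrt p$ in $\mathbb R^p$, all independent. Inner products lie in $[3/16,5/8]$, so $F_\Sigma\in\mathcal P$. Moreover $\lambda_k(F_\Sigma)\le\theta$ for $k\ge2$.

The next lemma is the main technical step. It says that the graph reveals essentially nothing about $\Sigma$ beyond traces of short words.

**Lemma 5.** *There are absolute constants $c_0,C$ with the following property. Put $\vartheta=\theta\sqrt{n\rho}$, and suppose that*
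$$\vartheta\le c_0,\qquad(32\vartheta)^\ell\le p^{-15},\qquad2p^{14}\le n.$$
*Suppose also that $\operatorname{tr}(\Sigma_{a_1}\cdots\Sigma_{a_l})=\operatorname{tr}(\Sigma'_{a_1}\cdots\Sigma'_{a_l})$ for all words of length $3\le l\le\ell$. Then the total variation distance between $\mathrm{RDPG}_n(F_\Sigma,\rho)$ and $\mathrm{RDPG}_n(F_{\Sigma'},\rho)$ is at most $Cgp^{-14}$.*

Two further lemmas serve to separate the latent distributions.

**Lemma 6.** *Let $ze_0+w$ and $z'e_0+w'$ be finite-dimensional random vectors in the unit ball, where $e_0$ is a unit vector. Suppose that $z,z'$ are uniform on the same finite set $\mathcal Z\subset[1/2,3/4]$, and that $w,w'\perp e_0$ have mean zero. If the two laws satisfy $D_{\exp}<\epsilon$, then some orthogonal operator $U$ satisfies*
$$\big|\mathbb E[(Uw)^{\otimes k}\mid z=t]-\mathbb E[w'^{\otimes k}\mid z'=t]\big|\le C_{\mathcal Z}\,\epsilon\qquad(t\in\mathcal Z,\ k\le4).$$

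**Lemma 7.** *If $\ell\ge2$ and $p>16\ell^3$, there are $t,t'\in[0,1]^p$ whose power sums of orders $2,\dots,\ell$ agree and for which $\sum_i(t_i-t_i')\ge p/(2\ell^2)$.*

*Proof of Theorem 2.* **Upper bounds.** If $r=d$, the eigenvalue terms in (3.1) and (3.2) vanish. Otherwise $r^{-\beta}\le\tau$, and so
$$\lambda_{r+1}\le\tau,\qquad\lambda_{r^2+1}\le\tau^2,\qquad\sum_{k>r}\lambda_k^2\le r\tau^2.$$
The sum $\sum_{k>r}\lambda_k$ is at most $r\tau/(\beta-1)$ if $\beta>1$, and at most $2\le2r\tau$ if $\beta=1$. Now apply Theorem 1.

**Reduction of the lower bounds.** Let $(n,\rho)$ belong to the graph with $n\rho=\Delta$, which we take to be the first. It suffices to find separated $F,F'\in\mathcal P(d,\beta)$ whose graph laws are at total variation distance less than $1-2\alpha$. No test can then distinguish $(F,F)$ from $(F',F)$ with both errors at most $\alpha$.

Take $\theta=c_1\tau$, where $c_1\le\min\{c_0,2^{-\beta},1/32\}$ is a sufficiently small constant. Since $r\le2\tau^{-1/\beta}$, we have $\theta\le r^{-\beta}$, $r\theta\le1/16$ and $n\ge r^2/4$.

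**Bounded $r$.** Compare the point mass at $(1/2,0)$ with the uniform law on $(1/2,\pm\sqrt\theta)$. Let $\sigma_i$ be independent signs and let $v=\rho^2\theta^2/\{(\rho/4)(1-\rho/4)\}\le6c_1^2/n$. As in the standard calculation for two-block models, the $\chi^2$-divergence of the graph laws is
$$\mathbb E\prod_{i<j}(1+v\sigma_i\sigma_j)-1\le\mathbb E\,e^{v(\sum_i\sigma_i)^2/2}-1\le(1-6c_1^2)^{-1/2}-1.$$
This is as small as we wish. The second eigenvalues give $D_{\exp}\ge\gamma_2\theta$, and the means of $\omega$ give $D_{\rm gau}\ge c\theta$. Hence both separations are always at least $c\tau$. From now on we may assume that $r$ exceeds any fixed constant.

**The exponential kernel.** We need tuples whose short words have equal traces but which are far from conjugate. The existence of such tuples reflects nonamenability (compare Jung, 2007), and expanders give an explicit example.

Choose a prime $s\equiv1\pmod{20}$ in $[r^{1/24}/2,r^{1/24}]$. Lubotzky, Phillips and Sarnak (1988) give three elements of $\mathrm{PSL}_2(\mathbb F_s)$ which, with their inverses, generate a 6-regular Cayley graph with girth at least $2\log_5s$ and least eigenvalue at least $-2\sqrt5$. Let $u_1,u_2,u_3$ be their matrices in the regular representation, and let $u_4=I$. With $p=s(s^2-1)\asymp r^{1/8}$, put
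$$\Sigma_a=\frac12\begin{pmatrix}I&u_a^\top\\u_a&I\end{pmatrix}\quad(a\le4),\qquad\Sigma_5=\begin{pmatrix}I&0\\0&0\end{pmatrix}.$$
Define $\Sigma'$ by changing the signs of $u_1,u_2,u_3$. All these matrices are projections. Take $g=\lfloor(r-1)/p\rfloor$, so that $F_\Sigma,F_{\Sigma'}\in\mathcal P(d,\beta)$.

The sign change affects only words of odd length in $u_1^{\pm1},u_2^{\pm1},u_3^{\pm1}$. An odd word shorter than the girth is not the identity, so it has trace zero. The trace condition of Lemma 5 thus holds with $\ell\ge c\log p$. The other conditions hold for small $c_1$ and large $r$. The total variation distance is therefore at most $Crp^{-14}\le Cr^{-3/4}$.

We claim that every real $p\times p$ matrix $W$ satisfies
$$\eta^2:=\sum_a\|W\Sigma_a-\Sigma_a'W\|_F^2\ge c\|W\|_F^2.\tag{3.8}$$
Write $W$ in $2\times2$ blocks. The term $a=5$ bounds $W_{12}$ and $W_{21}$ by $\eta$ in Frobenius norm. The lower left block of the term $a=4$ bounds $W_{22}-W_{11}$ by $2\eta$. The same block for $a\le3$ then bounds $W_{11}u_a+u_aW_{11}$ by $4\eta$.

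Conjugation is a representation of the group, and each of its irreducible components occurs in the regular representation. The bound on the least eigenvalue therefore gives
$$\sum_{a\le3}\|W_{11}+u_aW_{11}u_a^\top\|_F^2\ge(6-2\sqrt5)\|W_{11}\|_F^2.$$
This proves (3.8). Applied block by block, it also holds for the $gp\times gp$ matrices $\bar\Sigma_a=I_g\otimes\Sigma_a$ and $\bar\Sigma'_a=I_g\otimes\Sigma_a'$.

Now suppose $D_{\exp}(F_\Sigma,F_{\Sigma'})<\epsilon$. Lemma 6 gives an orthogonal $U$ with
$$R:=\sum_a\|U\bar\Sigma_aU^*-\bar\Sigma'_a\|_F^2\le C\epsilon^2/\theta^2.$$
Let $W$ be the compression of $U$ to $\mathbb R^{gp}$. By (3.8), $R\ge c\|W\|_F^2$. Expanding the term $a=5$ gives $R\ge gp-2\|W\|_F^2$. Together these yield $R\ge cgp$, and hence $\epsilon\ge c\tau\sqrt r$.

**The Gaussian kernel.** Take $p=\lfloor r^{1/8}\rfloor$, $g=\lfloor(r-1)/p\rfloor$ and $\ell=\lceil\log r\rceil$. With $t,t'$ from Lemma 7, set $\Sigma_a=\operatorname{diag}(t)$ and $\Sigma_a'=\operatorname{diag}(t')$ for every $a$. Lemma 5 again bounds the total variation distance by $Cr^{-3/4}$.

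Under the two laws, the means of $|w|^2$ differ by at least $\theta gp/(2\ell^2)$, while its variances are at most $2\theta^2gp$. Also $w$ is independent of $z$. The zeroth component of the Gaussian feature map is $\omega$, which is invariant under isometries. Therefore
$$D_{\rm gau}(F_\Sigma,F_{\Sigma'})\ge c\,\theta r/\ell^2-C\theta\sqrt r.\tag{3.9}$$
For large $r$ this is at least $c\tau r/\log^2r$.

For the final assertion we may assume $\delta\le1/10$. By the bound $c\tau$ above, we may also assume that $\tau$ is small in terms of $\delta$. Repeat the last construction with
$$r=\lfloor\tau^{-1-\delta}\rfloor,\qquad\theta=1/(16r),\qquad\ell=\lceil5/\delta\rceil.$$
Then $32\vartheta\le\tau^{\delta/2}$ and $p\le\tau^{-11/80}$, so Lemma 5 applies. The right side of (3.9) is now at least $c_\delta$. ∎

## 4. Extensions

### 4.1. Indefinite case

Fix $R\ge1$. Let $\mathcal P_R^\pm$ consist of the laws of vectors $(x_+,x_-)\in\mathbb H\oplus\mathbb H$ of length at most $R$ such that $\mathbb E[x_+\otimes x_-]=0$ and the link $\langle x_+,y_+\rangle-\langle x_-,y_-\rangle$ lies in $[0,1]$ on the support.

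These are bounded graph root distributions in the sense of Lei (2021). They represent every graphon whose eigenvalues and eigenfunctions satisfy $\sum_k|\lambda_k|\phi_k^2\le R^2$ almost everywhere. Every stochastic blockmodel is included for some $R$. In the definitions of $\simeq$ and $D_{\exp}$, isometries now act separately on the two summands.

**Proposition 8.** *The minimax separation in $D_{\exp}$ over $\mathcal P_R^\pm$ is of exact order $\Delta^{-1/4}$, with constants depending on $\alpha,\gamma,R$.*

The proof is in Appendix A.5.

### 4.2. Computation

Our test searches over alignments and is not claimed to be efficient. Graph isomorphism is known to reduce to orthogonal tensor isomorphism (Chen et al., 2023). A quantitative reduction of this kind gives an obstruction for every test with a polynomial rate.

**Proposition 9.** *Let $n_1=n_2=n$, $\rho_1=\rho_2=1$ and $\delta>0$. Suppose a randomized polynomial-time test of $F\simeq G$ against $D_{\exp}(F,G)\ge n^{-\delta}$ has both errors at most $1/3$ over $\mathcal P$ for all large $n$. Then graph isomorphism is in $\mathrm{BPP}$.*

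*Proof.* Take two graphs with $k$ vertices and the same positive number of edges. Encode each by an equal mixture of two laws. The first is that of $(1/2,\pm e_v/2)$ for a uniform vertex $v$. The second is that of $(3/4,\pm(e_u+e_v)/4)$ for a uniform edge $uv$. All signs are uniform. The mixtures belong to $\mathcal P$, and isomorphic graphs satisfy the null hypothesis.

Suppose $D_{\exp}<\epsilon$, and let $Q,Q'$ be the signless Laplacians. Lemma 6 gives an orthogonal $U$ with
$$\Big|\sum_v(Ue_v)^{\otimes4}-\sum_ve_v^{\otimes4}\Big|\le Ck\epsilon,\qquad\|UQU^*-Q'\|_F\le Ck^2\epsilon.$$
Pairing the first difference with $(Ue_v)^{\otimes4}$ shows that $Ue_v$ is within $C\sqrt{k\epsilon}$ of some $\pm e_{\pi(v)}$.

Take $\epsilon=ck^{-3}$ with $c$ small. By orthogonality, $\pi$ is a permutation. Since $\|Q'\|\le2k$, the nonnegative integers $Q_{uv}$ and $Q'_{\pi(u)\pi(v)}$ differ by at most $Ck^2\epsilon+Ck\sqrt{k\epsilon}<1$. Hence $\pi$ is an isomorphism.

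Nonisomorphic graphs therefore give $D_{\exp}\ge ck^{-3}$. Choose $n$ polynomial in $k$ with $n^{-\delta}\le ck^{-3}$, simulate the two random graphs, and run the test. ∎

## 5. Discussion

Eigenvalue assumptions can be removed entirely from the nonparametric two-sample problem. The price is governed by the number $r$ of latent directions that can lie at the noise level $\tau$. These directions contribute $\tau\sqrt r$ to the exponential discrepancy. They contribute nearly $\tau r$ to the Gaussian discrepancy, because it depends on the squared lengths of the latent positions. The incommensurability of embeddings noted by Tang et al. also has an intrinsic form: at the noise level, a graph need not determine covariance structure even up to rotation.

Several questions remain open. We have not closed the logarithmic gap for the Gaussian kernel. We have not determined the finite-dimensional rates for indefinite links, or treated graphons outside the classes $\mathcal P_R^\pm$. The sparsity factors are assumed known. Finally, the constants in the test are not numerically calibrated, and a practical version in moderate dimension would be useful.

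## Appendix A. Additional Proofs

We use three published results.

**(F1)** If $f:\mathbb R\to\mathbb R$ is Hölder of order $1/2$, then $\|f(S)-f(T)\|\le C_f\|S-T\|^{1/2}$ for symmetric matrices $S,T$ of any size (Aleksandrov and Peller, 2010).

**(F2)** For $S,T\succeq0$, we have $\|S^{1/2}-T^{1/2}\|_{S_4}^2\le\|S-T\|_F$ (Bhatia, 1997, Theorem X.1.3).

**(F3)** Let a graph on $n$ vertices have independent edges with probabilities at most $\rho$, and let $s\ge1$. With probability at least $1-n^{-s}$ the following holds. If the edges at any set of at most $10/\rho$ vertices are deleted, leaving maximum degree $d'$, then the new adjacency matrix is within $Cs^{3/2}(\sqrt{n\rho}+\sqrt{d'})$ of the original mean in operator norm (Le, Levina and Vershynin, 2017, Theorem 2.1).

By Chebyshev's inequality, the expected number of vertices of degree above $L_0n\rho$ is at most $(L_0-1)^{-2}/\rho$. For large $L_0$, deleting the edges at these vertices therefore gives error at most $C\sqrt{n\rho}$, with probability as close to one as we wish.

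We also need an elementary inequality. Let $\mathbf M=\mathbf X_1\mathbf X_0^\top$, $\mathbf P=\mathbf X_1\mathbf X_1^\top$ and $\eta=\|\mathbf X_1^\top\mathbf X_1-\mathbf X_0^\top\mathbf X_0\|$. Then
$$\|(\mathbf M\mathbf M^\top)^{1/2}-\mathbf P\|\le\eta.\tag{A.1}$$
Indeed, $\mathbf S=(\mathbf M\mathbf M^\top)^{1/2}$ satisfies $\mathbf P^2-\eta\mathbf P\preceq\mathbf S^2\preceq\mathbf P^2+\eta\mathbf P$. Hence $\mathbf S^2\preceq(\mathbf P+\eta I/2)^2$ and $(\mathbf P-\eta I/2)^2\preceq(\mathbf S+\eta I/2)^2$. Operator monotonicity of the square root gives (A.1).

### A.1. Proof of Lemma 3

Let $\mathbf X_1,\mathbf X_0$ be the true configurations on $V_1,V_0$, with $\mathbf M,\mathbf P,\eta$ as above. We show that $\mathbf Y=\mathbf X_1$ satisfies each condition with probability at least $1-\alpha/6$ when $L_0$, and then $L$, is large enough. Note that $1/N\le1/(N\rho)\le3\tau^2$.

*(C1).* We have $\mathbb E\eta^2\le2/N$. Together with (F3), this shows that $\eta+\|\hat{\mathbf M}-\mathbf M\|\le C\tau$ with the required probability. Apply (F1), with $f(t)=|t|^{1/2}$, to the symmetric dilations of $\hat{\mathbf M}$ and $\mathbf M$. Apply it again to the two matrices in (A.1). This gives
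$$\|(\hat{\mathbf M}\hat{\mathbf M}^\top)^{1/4}-\mathbf P^{1/2}\|\le C\sqrt\tau.$$
The matrix $\mathbf P^{1/2}$ is itself a configuration, so $\|\mathbf Z^0-\mathbf P^{1/2}\|\le2C\sqrt\tau$.

*(C2).* Condition on the latent positions and on the edges between $V_1$ and $V_0$. This fixes $\mathbf K$, and $\operatorname{tr}\mathbf K\le2$. Above the diagonal, $\mathbf A_{11}/(N\rho)-\mathbf P$ has independent centered entries of variance at most $1/(N^2\rho)$. The off-diagonal part thus contributes to (C2) a matrix whose expected squared Frobenius norm is at most
$$\frac1{N^2\rho}\sum_{i<j}4\mathbf K_{ii}\mathbf K_{jj}\le\frac8{N^2\rho}\le72\tau^4.$$
The diagonal part contributes a matrix of Frobenius norm at most $2/N\le6\tau^2$. Now use Markov's inequality.

*(C3).* Let $S_k$ be the supremum of the left side of (C3) over projections of rank at most $k$. It is the supremum of an empirical process indexed by the products $\omega(Jx)\langle f,\Phi(x)\rangle$ with $|f|\le1$.

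The functions $|Jx|^2=\langle J,x\otimes x\rangle$ have Rademacher complexity at most $\sqrt{k/N}$. The functions $\langle f,\Phi(x)\rangle$ are uniformly bounded and have complexity at most $C/\sqrt N$. Symmetrization, the contraction principle and the identity $4uv=(u+v)^2-(u-v)^2$ give $\mathbb ES_k\le C\sqrt{(1+k)/N}$. Consequently
$$\mathbb E\sup_k\frac{S_k}{1+k}\le\mathbb ES_0+\sum_{j\ge0}2^{1-j}\,\mathbb ES_{2^j}\le C\tau.$$
Markov's inequality finishes the proof. ∎

### A.2. Proof of Lemma 4

Put $\mathbf G_X=\mathbf K^{1/2}\mathbf X\mathbf X^\top\mathbf K^{1/2}$. By polar decomposition, $\mathbf K^{1/2}\mathbf X=\mathbf G_X^{1/2}\mathbf W_X$, where $\mathbf W_X$ has $N$ orthonormal rows in $\mathbb H$. Do the same for $\mathbf Y$, and rotate $\mathbf X$ so that $\mathbf W_X=\mathbf W_Y$. By (F2) and (C2),
$$\|\mathbf K^{1/2}(\mathbf X-\mathbf Y)\|_{S_4}^2\le\|\mathbf G_X-\mathbf G_Y\|_F\le2L\tau^2.$$

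Let $\Pi$ project $\mathbb R^N$ onto the column space of $\mathbf Z$. By (3.4), $\mathbf K\succeq\mathbf Z\mathbf Z^\top/4\succeq L'^2\tau\,\Pi/4$. Hence $\|\Pi(\mathbf X-\mathbf Y)\|\le C\sqrt\tau$. On the complement, (C1) gives
$$\|(I-\Pi)\mathbf X\|=\|(I-\Pi)(\mathbf X\mathbf X^\top)^{1/2}\|\le(L+L')\sqrt\tau,$$
and likewise for $\mathbf Y$. Thus $\|\mathbf X-\mathbf Y\|\le C\sqrt\tau$.

Finally, write $\mathbf Y=(\mathbf Y\mathbf Y^\top)^{1/2}\mathbf W$ with $\mathbf W\mathbf W^\top=I$, and replace $\mathbf Z$ by $\mathbf Z\mathbf W$. This leaves $\mathbf K$ unchanged and gives $\|\mathbf Y-\mathbf Z\|\le(L+L')\sqrt\tau$. ∎

### A.3. Proof of Lemma 5

Change the $g$ blocks from $\Sigma$ to $\Sigma'$ one at a time. It suffices to bound the effect of one change by $Cp^{-14}$, conditionally on the types $a(i)$ and on the other blocks.

The conditional edge probabilities are $b_e+\rho S_e$. Here $b$ is fixed, $S_{ij}=\langle w_i,w_j\rangle$, and $w_i=\sqrt\theta\,\Sigma_{a(i)}^{1/2}\xi_i$. Both $b_e$ and $b_e+\rho S_e$ lie in $[3\rho/16,5\rho/8]$, and $|S_e|\le1/16$. Primes denote the corresponding objects for $\Sigma'$.

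*Step 1: an algebra of moments.* For real functions of edge sets $\Gamma\subseteq\binom{[n]}2$, define
$$(f*h)(\Gamma)=\sum_{\Gamma_0\subseteq\Gamma}f(\Gamma_0)h(\Gamma\setminus\Gamma_0),\qquad[f]_t^2=\sum_\Gamma(16t\rho)^{|\Gamma|}f(\Gamma)^2.$$
The product is commutative and associative. Its unit $\mathbf 1$ is the indicator of the empty set. By the Cauchy–Schwarz inequality,
$$[f*h]_t\le[f]_{2t}[h]_{2t}.\tag{A.2}$$

Associate with $f$ the signed measure on graphs
$$\Lambda_bf=\sum_\Gamma\rho^{|\Gamma|}f(\Gamma)\bigotimes_{e\in\Gamma}(\delta_1-\delta_0)\bigotimes_{e\notin\Gamma}\mathrm{Bern}(b_e).$$
Its density with respect to $\bigotimes_e\mathrm{Bern}(b_e)$ is
$$\sum_\Gamma f(\Gamma)\prod_{e\in\Gamma}\frac{\rho(\mathbf A_e-b_e)}{b_e(1-b_e)}.$$
The terms are orthogonal, and $b_e(1-b_e)\ge\rho/16$. Write $e_S(\Gamma)=\prod_{e\in\Gamma}S_e$, and let $\|\cdot\|_1$ denote total variation norm. Then
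$$\|\Lambda_bf\|_1\le[f]_1,\qquad\Lambda_b(e_S*f)=\Lambda_{b+\rho S}f.\tag{A.3}$$
The identity holds because $\mathrm{Bern}(b_e+\rho S_e)=\mathrm{Bern}(b_e)+\rho S_e(\delta_1-\delta_0)$.

The two conditional graph laws are $\Lambda_bm$ and $\Lambda_bm'$, where $m=\mathbb Ee_S$ and $m'=\mathbb Ee_{S'}$. Define their quotient by the finite sum
$$q=\sum_{j\ge0}m*(\mathbf 1-m')^{*j},\qquad\text{so that }m=m'*q.\tag{A.4}$$
For any $f$, let $f_\le$ agree with $f$ on sets of at most $p^2$ edges and vanish on larger sets.

*Step 2: the quotient is close to the unit in low degree.* Odd moments of $\xi_i$ vanish. Its mixed moments of order $2j$ are those of a standard Gaussian vector, multiplied by $\chi_j=p^j/\prod_{l=0}^{j-1}(p+2l)\le1$.

Call $\Gamma$ *even* if all its degrees are even. A *pairing* of $\Gamma$ matches the incident edges in pairs at each vertex. It splits $\Gamma$ into closed trails, each of length at least three. By Wick's formula, $m$ vanishes on sets that are not even, and otherwise
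$$m(\Gamma)=\theta^{|\Gamma|}\prod_i\chi_{\deg(i)/2}\sum_{\text{pairings}}\ \prod_{\text{trails }(i_1,\dots,i_l)}\operatorname{tr}(\Sigma_{a(i_1)}\cdots\Sigma_{a(i_l)}).\tag{A.5}$$
Thus $m=m'$ on sets of at most $\ell$ edges, and $q(\Gamma)=0$ for $0<|\Gamma|\le\ell$. The function $q$ also vanishes on sets that are not even. It is multiplicative over vertex-disjoint unions, because $m$ and $m'$ are, and convolution and inversion preserve this property.

Let $\Gamma$ be connected and even, with $k$ edges and $k-x$ vertices, so that $0\le x\le k-3$. The number of pairings is $\prod_i(\deg(i)-1)!!\le k^x$. Each has at most $x+1$ trails, since edge-disjoint closed trails are linearly independent in the cycle space.

Insert (A.5) into (A.4). Each resulting term is determined by a pairing of $\Gamma$ together with a label in $\{0,\dots,x+1\}$ for each trail, which records the convolution factor it belongs to. Every trace has modulus at most $p$. Hence
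$$|q(\Gamma)|\le\theta^kk^x\{(x+2)p\}^{x+1}\le\theta^k\,kp\,(k^2p)^x.$$

There are at most $n^{k-x}k^{2x}$ such sets $\Gamma$. To see this, encode an Euler tour by its new vertices, the $x$ positions at which a vertex is repeated, and the vertices repeated there. For $k\le p^2$ we have $k^6p^2/n\le1/2$. So, for small $c_0$,
$$\sigma:=\sum_{\substack{\Gamma\text{ connected}\\0<|\Gamma|\le p^2}}(128\rho)^{|\Gamma|}q(\Gamma)^2\le\sum_{\ell<k\le p^2}(128\vartheta^2)^kk^2p^2\sum_{x\ge0}\Big(\frac{k^6p^2}n\Big)^x\le2p^2(32\vartheta)^{2\ell}\le2p^{-28}.$$
By multiplicativity, $[q_\le-\mathbf 1]_8^2\le e^\sigma-1$. Therefore
$$[q_\le-\mathbf 1]_8\le2p^{-14},\qquad[q_\le]_8\le2.\tag{A.6}$$

*Step 3: a truncated second moment.* Comparison with Gaussian moments gives $\mathbb Ee^{\langle u,w_i\rangle}\le e^{\theta|u|^2/2}$ for all $u$. It also gives $\mathbb Ee^{\langle u,w_i\rangle^2/(4\theta)}\le\sqrt2$ for unit $u$. Apply Chernoff's bound on a $1/4$-net of the sphere with at most $9^p$ points. For an absolute constant $C_0$, the event
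$$\mathcal E=\Big\{\Big\|\sum_iw_iw_i^\top\Big\|\le C_0n\theta\Big\}$$
then has probability at least $1-e^{-n}$. Put $\tilde m=\mathbb E[1_{\mathcal E}e_S]$, and define $\tilde m'$ likewise.

Let $w^\circ$ be an independent copy of $w$, and let $V=\sum_iw_i\otimes w_i^\circ$. Since $\sum_eS_eS_e^\circ\le|V|^2/2$ and all factors below are positive,
$$[\tilde m]_8^2=\mathbb E\,1_{\mathcal E}1_{\mathcal E^\circ}\prod_e(1+128\rho S_eS_e^\circ)\le\mathbb E\,1_{\mathcal E}\,e^{64\rho|V|^2}.$$
For fixed $w\in\mathcal E$ and every $p\times p$ matrix $T$, we have $\mathbb E[e^{\langle T,V\rangle}\mid w]\le e^{C_0n\theta^2\|T\|_F^2/2}$. Average this over $T$ with independent $N(0,128\rho)$ entries. For small $c_0$ we obtain
$$[\tilde m]_8^2\le(1-128C_0\vartheta^2)^{-p^2/2}\le2^{p^2}.\tag{A.7}$$
The same bound holds for $\tilde m'$.

*Step 4: conclusion.* Put $h=\tilde m-\tilde m'*q_\le$. By (A.2), (A.6) and (A.7),
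$$[h-h_\le]_1\le2^{-p^2}[h]_4\le3\cdot2^{-p^2/2}.$$
On sets of at most $p^2$ edges we have $m=m'*q_\le$, so on those sets
$$h=(\tilde m-m)_\le-(\tilde m'-m')_\le*q_\le.$$
There are at most $n^{2p^2}$ such sets, and $|(\tilde m-m)(\Gamma)|\le e^{-n}16^{-|\Gamma|}$, with the same bound for the primed functions. Hence $[h_\le]_1\le3e^{-n}n^{p^2}$. As $p^{14}\le n$, the two bounds give $[h]_1\le Cp^{-14}$.

Finally,
$$m-m'=(m-\tilde m)+(\tilde m'-m')+h+\tilde m'*(q_\le-\mathbf 1).$$
Apply $\Lambda_b$. Each of the first two terms has norm at most $e^{-n}$, and the third has norm at most $[h]_1$. By (A.3), the fourth equals $\mathbb E[1_{\mathcal E'}\Lambda_{b+\rho S'}(q_\le-\mathbf 1)]$. Its norm is at most $2p^{-14}$, by (A.6) and by (A.3) with base $b+\rho S'$. The total is at most $Cp^{-14}$. ∎

### A.4. Proofs of Lemmas 6 and 7

*Proof of Lemma 6.* Write $x=ze_0+w$ and $x'=z'e_0+w'$. Isometries of finite-dimensional subspaces extend to orthogonal operators. So there is an orthogonal $U$ with $|\mathbb E(Ux)^{\otimes j}-\mathbb Ex'^{\otimes j}|\le\epsilon/\gamma_j$ for all $j$. The case $j=1$ gives $|Ue_0-e_0|\le C\epsilon$.

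To obtain $\mathbb E[z'^jw'^{\otimes k}]$ from $\mathbb Ex'^{\otimes(j+k)}$, contract $j$ factors against $e_0$ and project the others onto $e_0^\perp$. The same operation, with $Ue_0$ in place of $e_0$, produces $\mathbb E[z^j(Uw)^{\otimes k}]$ from $\mathbb E(Ux)^{\otimes(j+k)}$. For $j<|\mathcal Z|$ and $k\le4$, the two operations differ by at most $C_{\mathcal Z}\epsilon$ in norm. The two results therefore differ by at most $C_{\mathcal Z}\epsilon$. Lagrange interpolation on $\mathcal Z$ gives the conditional moments. ∎

*Proof of Lemma 7.* We use the duality between moment matching and polynomial approximation, as in Lepski, Nemirovski and Spokoiny (1999). For polynomials of degree at most $\ell$ on $[0,1]$, Markov's inequality states that $\|f'\|_\infty\le2\ell^2\|f\|_\infty$. Evaluating derivatives at zero shows that the function $t$ is at uniform distance at least $1/(2\ell^2)$ from the span of $1,t^2,\dots,t^\ell$.

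By the Hahn–Banach theorem, there are two probability measures on $[0,1]$ whose moments of orders $2,\dots,\ell$ agree and whose means differ by at least $\ell^{-2}$. Mix each equally with Lebesgue measure. For either mixture $\nu$, Markov's inequality also gives $\sup f\le16\ell^2\int f\,d\nu$ for nonnegative polynomials $f$ of degree at most $\ell$.

Kane (2011) proves the following. Consider an $M$-dimensional space of bounded continuous mean-zero functions on a path-connected probability space, and suppose that $\sup f\le K|\inf f|$ for all its members. Then an exact equal-weight quadrature with $p$ nodes exists for every $p>(M-1)(K+1)$. Here $M=\ell$ and $K+1\le16\ell^2$. Take $t$ and $t'$ to be the nodes for the two mixtures. ∎

### A.5. Proof for the Indefinite Case

The lower bound follows from Theorem 2, since $\mathcal P$ embeds in $\mathcal P_R^\pm$.

For the upper bound, let $\mathbf X=(\mathbf X_+,\mathbf X_-)$ be the normalized matrix of all $n$ latent positions of one graph. Put $\mathbf M=\mathbf X_+\mathbf X_+^\top-\mathbf X_-\mathbf X_-^\top$. Let $\hat{\mathbf M}$ be the trimmed adjacency matrix divided by $n\rho$. By (F3) and a second moment bound, with probability at least $1-\alpha/2$,
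$$\|\hat{\mathbf M}-\mathbf M\|+\|\mathbf X_+^\top\mathbf X_-\|\le C\tau.$$
Apply (A.1) to $(\mathbf X_+,\mathbf X_-)$ and $(\mathbf X_+,-\mathbf X_-)$. It shows that the positive and negative parts $\mathbf M_\pm$ are within $C\tau$ of $\mathbf X_\pm\mathbf X_\pm^\top$. By (F1), the matrix $(\hat{\mathbf M}_+^{1/2},\hat{\mathbf M}_-^{1/2})$ is within $C\sqrt\tau$ of
$$\big((\mathbf X_+\mathbf X_+^\top)^{1/2},(\mathbf X_-\mathbf X_-^\top)^{1/2}\big),$$
which is a blockwise isometric copy of $\mathbf X$.

Let $\mathbf Z$ be nearest to $(\hat{\mathbf M}_+^{1/2},\hat{\mathbf M}_-^{1/2})$ in operator norm among configurations in the ball of radius $R$. After a blockwise rotation, $\|\mathbf Z-\mathbf X\|\le C\sqrt\tau$. Telescoping and (3.3) give
$$|\mathbb E[Z^{\otimes k}-X^{\otimes k}]|\le CkR^{k-1}\sqrt\tau.$$
The empirical mean of $\Phi(X)$ has mean squared error at most $C/n$. After enlarging $C$, we conclude that $\mathbb E\Phi(Z)$ is within $C\sqrt\tau$ of $\int\Phi\,dF$ with probability at least $1-\alpha/2$.

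Construct $\mathbf Z'$ in the same way from the second graph. With probability at least $1-\alpha$, the discrepancy $D_{\exp}$ between the empirical laws of $\mathbf Z$ and $\mathbf Z'$ is within $2C\sqrt\tau$ of $D_{\exp}(F,G)$. Rejecting when it exceeds $2C\sqrt\tau$ gives level $\alpha$, and power at least $1-\alpha$ whenever $D_{\exp}(F,G)>4C\sqrt\tau$. ∎
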